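# Curvature and actions in double field theory without a polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisman constructed a canonical connection and an action for a field on a para-Hermitian manifold. His construction, like the later canonical connections, uses a polarization. We study, at all orders in derivatives, what can be built without one. First, every dimension-independent covariant tensor involving derivatives of the generalized metric and dilaton vanishes on all solutions of the field equations. This extends the four-derivative no-go result of Hohm and Zwiebach to all orders and all tensor ranks. Second, this no-go statement fails in every fixed dimension $n\ge4$. There we construct a covariant polynomial scalar $\Theta$ that does not vanish identically on Ricci-flat metrics, a polarization-free canonical connection with denominator a power of $\Theta$, and infinitely many nontrivial invariant actions.

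## 1. Introduction

### 1.1 Setting

Let $E=\mathbb R^{2n}$ carry a constant metric $\eta$ of signature $(n,n)$, used to raise and lower indices. A *polarization* is a maximal isotropic subspace $\Lambda\subset E$. A *field* $(\mathcal H,d)$ consists of a function $d$ and a field $\mathcal H$ of $\eta$-symmetric involutions with $\eta(\mathcal H\cdot,\cdot)>0$.

We always impose the *strong constraint*: fields and gauge parameters are invariant under translations along a common polarization $\Lambda$. This is the flat para-Kähler model of [V], with $\Lambda=\bar L$. General para-Hermitian manifolds are discussed in §6.

Given $\Lambda$ and adapted linear coordinates, a field amounts to a metric $g$, a two-form $b$ and a function $\phi$ on $E/\Lambda=\mathbb R^n$. Up to signs and transposition, the blocks of $\mathcal H$ are $g^{-1}$, $g^{-1}b$ and $g-bg^{-1}b$. Also $e^{-2d}=\sqrt{\det g}\,e^{-2\phi}$.

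The gauge transformations are
$$\delta_\xi\mathcal H=\mathcal L_\xi\mathcal H,\qquad \delta_\xi d=\partial_\xi d-\tfrac12\partial_M\xi^M,\qquad \mathcal L_\xi=\partial_\xi+\Omega_\xi, \tag{1}$$
where $(\Omega_\xi)^M{}_N=\partial^M\xi_N-\partial_N\xi^M$ acts on all indices. They act on $(g,b,\phi)$ by diffeomorphisms and exact shifts of $b$. By [HHZ], they preserve the action with Lagrangian
$$e^{-2d}\Big(\tfrac18\mathcal H^{MN}\partial_M\mathcal H^{KL}\partial_N\mathcal H_{KL}-\tfrac12\mathcal H^{MN}\partial_N\mathcal H^{KL}\partial_L\mathcal H_{MK}-2\partial_Md\,\partial_N\mathcal H^{MN}+4\mathcal H^{MN}\partial_Md\,\partial_Nd\Big). \tag{2}$$
With $H=\mathrm db$, its field equations are
$$\mathrm{Ric}+2\nabla^2\phi-\tfrac14H^2=0,\qquad (\nabla^i-2\nabla^i\phi)H_{ijk}=0,\qquad R+4\Delta\phi-4|\nabla\phi|^2-\tfrac1{12}|H|^2=0. \tag{3}$$

Let $\mathcal A$ be the ring of polynomials in the components of $g,g^{-1},b$ and the derivatives of positive order of $g,b,d$. Let $\mathcal I\subset\mathcal A$ be the ideal generated by the left sides of (3) and their derivatives. We use the following terms.

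* A **formula** of rank $r$ and weight $w$ is a constant-coefficient linear combination of contractions of products of $\eta$, $\mathcal H$, $\partial^k\mathcal H$ and $\partial^kd$ ($k\geq1$), with $r$ free indices and $w$ derivatives in each term. Constant traces are absorbed into the coefficients. A formula is $O(n,n)$-equivariant and does not refer to a polarization.
* A formula $T$ is **covariant** in dimension $n$ if $\delta_\xi T=\mathcal L_\xi T$ for all constrained fields and parameters.
* A **polarized formula** is an $E^{\otimes r}$-valued expression of fixed weight, with components in $\mathcal A$, that is equivariant under the stabilizer of $\Lambda$ in $O(n,n)$. This stabilizer consists of constant linear coordinate changes and constant shifts of $b$. The Riemann tensor of $g$, viewed in $\Lambda^{\otimes4}$, is an example.
* Let $\mathsf L$ be a scalar formula. The Lagrangian $e^{-2d}\mathsf L$ is **invariant** if $\int\delta_\xi(e^{-2d}\mathsf L)\,\mathrm d^nx=0$ for all $\xi$ with compact support in $\mathbb R^n$. It is **trivial** if it lies in $\partial_i(e^{-2d}J^i)+e^{-2d}\mathcal I$ for some $J^i\in\mathcal A$.

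Triviality is the usual criterion for a correction to (2) to be removable, to first order, by a local redefinition of $g,b,\phi$.

### 1.2 Previous results

Vaisman [V] constructs a connection that preserves $\eta$ and $\mathcal H$ and has zero generalized torsion, and he defines an action from its curvature. Freidel, Rudolph and Svoboda [FRS] found a unique connection for Born geometry. Cortés, Mackevicius, Mohaupt and Schiller [CMMS] construct a canonical generalized Levi-Civita connection on exact Courant algebroids and compute its full curvature; see also [CSW, GS]. All these constructions use a polarization, in the form of a para-complex structure or an anchor.

The generalized Ricci tensor and scalar need no polarization [S, HHZ], but they vanish on solutions. To my knowledge, the best results on what else exists are the following.

* Hohm and Zwiebach [HZ] showed that the generalized Riemann tensor involves undetermined connection components. They also showed that, for general $n$, no four-derivative formula reduces to $|\mathrm{Rm}|^2$. They suggested that higher-derivative corrections require deformed symmetries.
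* Hronek and Wulff [HW] analysed actions with up to eight derivatives, also allowing deformed Lorentz transformations. The only independent higher invariant they found is the Riemann-squared invariant of [MN], which needs such a deformation. See [HKW] for a related eight-derivative obstruction and [GHS] for recent work on the deformed theory.

### 1.3 New results

**Theorem 1.** *Let $T$ be a formula of rank $r$ and weight $w\ge1$ that is covariant in a dimension $n\ge2w+r+2$. Then, in that dimension, all components of $T$ lie in $\mathcal I$.*

*A formula of positive weight that is covariant in every dimension vanishes on every solution of (3), in every dimension.*

**Corollary 2.** *If $w\ge1$ and $n\ge2w+2$, every invariant Lagrangian of weight $w$ is trivial.*

The condition on the dimension cannot be dropped.

**Theorem 3.** *For every $n\ge4$ there is a scalar formula $\Theta\geq0$ of positive weight, covariant in dimension $n$, with the following properties.*

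**(a)** *In each polarization, $\Theta$ is a curvature invariant of $g$ alone. It is nonzero on a dense open subset of some analytic Ricci-flat $n$-manifold.*

**(b)** *If $T$ is any polarized formula, then $\Theta^mT$ is given by a formula for all large $m$.*

**(c)** *On $\{\Theta\ne0\}$ there is a gauge-covariant connection, preserving $\eta$ and $\mathcal H$ and with zero generalized torsion, whose coefficients are formulas divided by a power of $\Theta$. For large $m$, its generalized Riemann tensor times $\Theta^m$ is a covariant formula. When $b=\phi=0$, the components of this formula along either eigenbundle of $\mathcal H$ are $\pm\Theta^m\mathrm{Rm}(g)$.*

**(d)** *For every $m\ge1$, the Lagrangian $e^{-2d}\Theta^m$ is invariant and nontrivial.*

Thus, for $n\geq 4$, the least positive weight $w(n)$ of a nontrivial invariant Lagrangian satisfies
$$\frac{n-2}{2}<w(n)<\infty .$$

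These results concern the undeformed transformations (1). They do not classify deformations of the gauge symmetry, so they do not subsume that part of [HW].

The proofs use several existing ideas. Expansion in the number of fields is also the starting point of [HW]. The multi-wave solutions below are "perturbiners" in the sense of [RS]. The complex polarizations in §4 are analogues of the non-Riemannian backgrounds of [MP]. Encoding natural operators by graphs follows [M]. The Wronskian argument in §5 adapts a classical device from Diophantine approximation.

## 2. Multi-wave solutions

### 2.1 Complex fields

Over $\mathbb C$, the values of $\mathcal H$ form the smooth irreducible affine variety $O(2n,\mathbb C)/(O(n,\mathbb C)\times O(n,\mathbb C))$. Fix a real polarization $\Lambda_0$. The complex $\Lambda_0$-constrained jets of a given order form a smooth irreducible variety, in which the jets of real fields are Zariski dense. Every complex isotropic subspace can be moved into $\Lambda_0\otimes\mathbb C$ by $O(2n,\mathbb C)$.

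Consequently, an equivariant polynomial identity such as $\delta_\xi T=\mathcal L_\xi T$ holds for complex fields and parameters constrained by *any* complex polarization. It also holds with coefficients in any commutative $\mathbb C$-algebra.

### 2.2 Expansion around flat space

Let $\mathcal H_0$ correspond to $g=\delta$, $b=0$. Decompose $E_{\mathbb C}=V_+\oplus V_-$ into its eigenspaces, and write
$$\eta(v+\bar v,v+\bar v)=v\cdot v-\bar v\cdot\bar v.$$
Put $(v\wedge v')z=v\,\eta(v',z)-v'\,\eta(v,z)$. Regard $h\in V_+\otimes V_-$ as an endomorphism through $v\otimes\bar v\mapsto v\wedge\bar v$, and write
$$\mathcal H=e^h\mathcal H_0e^{-h},\qquad u=(h,d).$$

Let $\mathcal E(u)$ be the Euler–Lagrange expression of (2). It differs from (3) by an invertible matrix depending on the undifferentiated fields. Gauge invariance of the action has two standard consequences.

* If $u$ is a solution, then $\delta_\xi u$ solves the equations linearized at $u$.
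* The Noether identity $G_u^*\mathcal E(u)=0$ holds, where $G_u\xi=\delta_\xi u$ and the star denotes the formal adjoint.

In terms of $\mathcal H$, these come from polynomial identities: the covariance and the Bianchi identity of the generalized Ricci curvatures. So they hold for complex fields too.

Write $e^k$ for the function $e^{\eta(k,\cdot)}$. Let $k=p+\bar p$ with $p^2=\bar p^2=s$. At $u=0$, the parameter $\xi=(\bar\lambda-\lambda)e^k$ produces $e^k$ times
$$G(k)(\lambda,\bar\lambda)=\big(p\otimes\bar\lambda+\lambda\otimes\bar p,\ \tfrac12(p\cdot\lambda+\bar p\cdot\bar\lambda)\big). \tag{4}$$
Expanding (2) shows that the symbol $L(k)$ of the linearized equations is, up to a nonzero constant, the symmetric operator of the quadratic form
$$s\,h\cdot h-(ph)^2-(h\bar p)^2+4d\,(ph\bar p)-4s\,d^2. \tag{5}$$
Here $ph$ and $h\bar p$ denote contractions in the first and second slot. We have $L(k)G(k)=0$.

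Suppose $s\ne0$. Then
$$U_k=\{(h,d):ph=0,\ h\bar p=0\}$$
is complementary to $\operatorname{im}G(k)$. On $U_k$, the form (5) is $s(h\cdot h-4d^2)$, which is nondegenerate. Therefore
$$\ker L(k)=\operatorname{im}G(k),\qquad L(k):U_k\xrightarrow{\ \sim\ }(\operatorname{im}G(k))^\perp. \tag{6}$$
Up to constants, the inverse projects both slots of $h$ transversally and divides by $s$. Thus $s^3$ times the inverse is polynomial in $k$.

### 2.3 Waves

A *wave* is a linear solution $(\varepsilon\otimes\bar\varepsilon,0)e^k$ with
$$p^2=\bar p^2=p\cdot\varepsilon=\bar p\cdot\bar\varepsilon=0.$$
For $N$ waves and $I\subset[N]=\{1,\dots,N\}$, put $k_I=\sum_{i\in I}k_i=p_I+\bar p_I$. Call the waves *admissible* if
$$p_i\cdot p_j=\bar p_i\cdot\bar p_j=:s_{ij}\ \text{ for all }i,j,\qquad s_I:=p_I^2\ne0\ \text{ for }|I|\ge2.$$
Introduce commuting parameters $t_i$ with $t_i^2=0$, and put $t_I=\prod_{i\in I}t_i$.

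**Lemma 4.** *Admissible waves determine a unique solution*
$$u=\sum_{\emptyset\ne I\subset[N]}t_Iu_Ie^{k_I},\qquad u_{\{i\}}=(\varepsilon_i\otimes\bar\varepsilon_i,0),\qquad u_I\in U_{k_I}\ \text{ for }|I|\ge2.$$
*The coefficient $u_I$ is $O(V_+)\times O(V_-)$-equivariant. It is polynomial in the data and the $s_J^{-1}$, and linear in each $\varepsilon_i$ with $i\in I$.*

*Proof.* The $k_i$ span an isotropic subspace, so the strong constraint holds. The coefficient of $t_Ie^{k_I}$ in $\mathcal E(u)$ is $L(k_I)u_I+S_I$, where $S_I$ depends only on the $u_J$ with $J\subsetneq I$. If the equations hold for these $J$, the Noether identity gives $S_I\perp\operatorname{im}G(k_I)$. Then (6) determines $u_I$. The remaining assertions follow from this recursion. ∎

We call $u$ the *multi-wave solution*. Setting $t_i=0$ gives the multi-wave solution of the other waves.

The polarization $\Lambda_0$ is the graph of an isometry $V_+\to V_-$. When working in $\Lambda_0$, we identify both spaces with $\mathbb C^n$, so that $\bar p=p$ and $e^k=e^{p\cdot x}$. Waves are then parametrized by
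$$\mathcal W=\{(p,\varepsilon,\bar\varepsilon):p^2=p\cdot\varepsilon=p\cdot\bar\varepsilon=0\}.$$

Let $n\ge4$. The part of $\mathcal W$ with $p\ne0$ is irreducible, and the three equations have independent differentials there. The locus $p=0$ has codimension $n>3$, so it is not a component. Hence $\mathcal W$ is an irreducible, generically reduced complete intersection, and the three equations generate a radical ideal. Admissible tuples are dense in $\mathcal W^N$.

**Lemma 5.** *Let $n\geq4$ and work in $\Lambda_0$. The $w$-jet of any polynomial solution of the linearized equations is a linear combination of $w$-jets of waves and of linearized gauge transformations.*

*Proof.* We may assume that the solution is homogeneous of degree $m$. By (5), the equations are
$$\Delta h_{ij}-\partial_i\partial^lh_{lj}-\partial_j\partial^lh_{il}+2\partial_i\partial_jd=0,\qquad \partial^i\partial^jh_{ij}=2\Delta d.$$
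Use (4) to set $d=0$. Then $\partial^ih_{ij}$ and $\partial^jh_{ij}$ are divergence-free.

A divergence-free polynomial vector field is the divergence of a polynomial two-form, and $\Delta$ is surjective on polynomials. Hence there are divergence-free $\lambda,\bar\lambda$ with
$$\Delta\bar\lambda_j=-\partial^ih_{ij},\qquad \Delta\lambda_i=-\partial^jh_{ij}.$$
After this second gauge transformation, $d=0$, both divergences of $h$ vanish, and $\Delta h=0$.

The functional $p^\beta\varepsilon_i\bar\varepsilon_j\mapsto\partial^\beta h_{ij}$ on polynomials of tridegree $(m,1,1)$ now annihilates the ideal of $\mathcal W$. It is therefore a combination of evaluations at points of $\mathcal W$. This says that $h$ is a combination of terms $\varepsilon\otimes\bar\varepsilon\,(p\cdot x)^m$. Rescaling $p$ shows that the $w$-jet of each such term is a combination of $w$-jets of waves. ∎

## 3. A combinatorial lemma

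Let $N\ge1$, let $F$ be a finite set, and call the elements of $[N]\sqcup F$ *vertices*. We write $i,j$ for elements of $[N]$, $\alpha,\beta$ for elements of $F$, and $\mu,\nu$ for arbitrary vertices.

Take variables $a_{\mu j}$ for $\mu\ne j$, and $c_{\mu\nu}=c_{\nu\mu}$ for $\mu\neq\nu$. Draw $a_{\mu j}$ as an arrow $\mu\to j$, and $c_{\mu\nu}$ as an undirected edge $\mu\sim\nu$. A polynomial is *multilinear* if, in each of its monomials, every vertex occurs exactly once as the tail of an arrow or the end of an undirected edge.

Put $\partial_{\mu\nu}=\partial/\partial a_{\mu\nu}$, understood to be zero if $\nu=\mu$ or $\nu\in F$. Put $\partial'_{\mu\nu}=\partial/\partial c_{\mu\nu}$.

**Lemma 6.** *A multilinear polynomial $P$ is zero if it satisfies*
$$\partial_{\mu i}\partial_{\nu i}P=\partial_{\nu\mu}\partial_{\mu i}P+\partial_{\mu\nu}\partial_{\nu i}P\qquad(\mu\ne\nu), \tag{R1}$$
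$$\partial_{\beta i}\partial'_{i\alpha}P=0\qquad(\alpha\ne\beta), \tag{R2}$$
$$\sum_{\mu\ne i}a_{\mu i}\,\partial'_{i\mu}P=0 \tag{R3}$$
*for all $i\in[N]$.*

*Proof.* Brackets denote the coefficient of a graph in $P$. We display only the part of the graph that changes. Graphs with a loop, or with an arrow into $F$, have coefficient zero. Relation (R1) reads
$$[\mu\to i,\ \nu\to i]=[\nu\to\mu\to i]+[\mu\to\nu\to i]. \tag{7}$$

*Step 1: graphs with a directed cycle have coefficient zero.* We induct on the length of the cycle. Length one is the case of a loop. A cycle of length $m+1\geq 2$ contains consecutive arrows $\mu\to\nu\to i$, where $\mu=i$ if $m=1$. The other two graphs in (7) contain a cycle of length $m$. So all three coefficients vanish.

*Step 2: reduction to paths.* In a graph without directed cycles, define the depth of a vertex as the number of arrows one follows from it to reach an undirected edge. If two arrows enter the same vertex, (7) expresses the coefficient through graphs of larger total depth. Total depth is bounded. So it suffices to treat graphs in which at most one arrow enters each vertex.

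The components of such a graph are paths
$$v_1\to\cdots\to v_l\sim v_{l+1}\leftarrow\cdots\leftarrow v_m,$$
whose interior vertices lie in $[N]$. Since $N\ge1$, we can choose a path containing a vertex of $[N]$.

*Step 3: moving the undirected edge.* In (R3), take the coefficient of a monomial with exactly one, or exactly two, arrows into $i$. This gives
$$[\mu\sim i]=0,\qquad [\mu\sim i\leftarrow\nu]+[\mu\to i\sim\nu]=0,$$
where no undisplayed arrow enters $i$. The second identity moves the undirected edge along the path at the cost of a sign. If an end of the path lies in $[N]$, move the edge to that end and apply the first identity.

*Step 4: both ends lie in $F$.* Move the edge to obtain
$$\beta\to v_2\to\cdots\to v_{m-1}\sim\alpha,\qquad m\ge3.$$
With $\nu=\beta$, equation (7) becomes $[\beta\to\mu\to i]=[\mu\to i,\ \beta\to i]$. We may therefore move the head of the arrow from $\beta$ successively to $v_3,\dots,v_{m-1}$ without changing the coefficient. The resulting graph contains $\beta\to v_{m-1}\sim\alpha$, so its coefficient is zero by (R2). ∎

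## 4. Proofs of Theorem 1 and Corollary 2

**Proposition 7.** *Let $T$ be a covariant formula of rank $r$ and positive weight. If $n\ge2N+r+2$, then $T$ vanishes on every multi-wave solution with $N$ waves.*

*Proof.* We induct on $N$. The case $N=0$ holds because the weight is positive. By the induction hypothesis,
$$T(u)=t_{[N]}\,e^{k_{[N]}}\,\Phi$$
for a tensor $\Phi$ depending on the waves. Write $T'_u$ for the linearization of $T$ at $u$.

*Step 1: only the one-wave terms of a variation matter.* Let $q\in V_+$ satisfy $q^2=0$ and $q\cdot p_i=0$ for all $i$. We allow $q=0$. Then $q$ and the $k_i$ span an isotropic subspace, and $(p_I+q)^2=s_I$. Suppose that
$$v=\sum_{|I|\ge2}t_Iv_Ie^{k_I+q}$$
solves the equations linearized at $u$. We claim that $T'_u(v)=0$.

Take $I$ of least size with $v_I\ne0$. Then $L(k_I+q)v_I=0$. By (6), we can remove this term by subtracting $\delta_\xi u$, with $\xi=t_I\xi_0e^{k_I+q}$ for a constant $\xi_0$. This changes only the terms indexed by sets containing $I$. It does not change $T'_u(v)$, because $T'_u(\delta_\xi u)=\mathcal L_\xi T(u)$ is a multiple of $t_It_{[N]}=0$. Repeating the procedure proves the claim.

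*Step 2: varying one wave.* Replace $(p_i,\varepsilon_i)$ by $(p_i+q,\varepsilon_i')$, where $\varepsilon_i'\cdot(p_i+q)=0$. The new waves are admissible. Let $\Phi^{(i)}$ be the new value of $\Phi$, and let $v^{(i)}$ be the part of the new multi-wave solution divisible by $t_i$.

Since $t_i^2=0$ and the two solutions agree modulo $t_i$, the variation $v^{(i)}$ solves the equations linearized at $u$. For the same reason,
$$T'_u(v^{(i)})=t_{[N]}\,e^{k_{[N]}+q}\,\Phi^{(i)}.$$

*Step 3: two identities.* First suppose $\varepsilon_i=p_i$. Take $q=0$, $\varepsilon_i'=\varepsilon_i$ and $\xi=t_i\bar\varepsilon_ie^{k_i}$. By (4), Step 1 applies to $v^{(i)}-\delta_\xi u$. Since $\mathcal L_\xi T(u)=0$, we obtain
$$\Phi=0\quad\text{whenever }\varepsilon_i=p_i. \tag{8}$$

Next take general waves and $\xi=\zeta e^q$, with $\zeta\in V_+$ and $\zeta\cdot q=0$. Then $\Omega_\xi=e^q\,\Omega$, where $\Omega=q\wedge\zeta$ commutes with $\mathcal H_0$. Hence
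$$\delta_\xi h=\partial_\xi h+e^q\,\Omega h,\qquad \delta_\xi d=\partial_\xi d,$$
with $\Omega$ acting on the first slot. The one-wave terms of $\delta_\xi u$ are those of $\sum_iv^{(i)}$ for
$$\varepsilon_i'=(\zeta\cdot p_i)\varepsilon_i+(\zeta\cdot\varepsilon_i)q-(q\cdot\varepsilon_i)\zeta.$$
This vector is indeed orthogonal to $p_i+q$. Step 1 and covariance give
$$\sum_i\Phi^{(i)}=(\zeta\cdot p_{[N]})\Phi+\Omega\Phi. \tag{9}$$

*Step 4: passing to scalar products.* Contract each index of $\Phi$ with a vector in $V_+$ or $V_-$. Call the test vectors lying in $V_+$ $\varepsilon_\alpha$, $\alpha\in F$, so that $|F|\le r$. Fix all the data in $V_-$. This fixes the $s_{ij}$.

By Lemma 4, the result is an $O(V_+)$-invariant polynomial function on the variety $\{p_i\cdot p_j=s_{ij},\ \varepsilon_i\cdot p_i=0\}$, linear in every $\varepsilon_\mu$. Extend it to the ambient vector space, average over the group, and apply the first fundamental theorem of invariant theory. It becomes a multilinear polynomial $P$ in
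$$a_{\mu j}=\varepsilon_\mu\cdot p_j\quad(\mu\neq j),\qquad c_{\mu\nu}=\varepsilon_\mu\cdot\varepsilon_\nu .$$

Put $X_\mu=q\cdot\varepsilon_\mu$, $Y_j=\zeta\cdot p_j$ and $Z_\mu=\zeta\cdot\varepsilon_\mu$. At most $2N+r+2\le n$ vectors of $V_+$ are involved, and every complex symmetric matrix of size at most $n$ is a Gram matrix in $V_+$. So $a,c,X,Y,Z$ are independent variables.

Set $Y_\alpha=0$ and $S_\mu=\exp\big(\sum_\nu X_\nu\partial_{\nu\mu}\big)$, so that $S_\alpha=1$. Moving $\Omega$ onto the test vectors turns (9) into
$$\sum_\mu S_\mu\Big[Y_\mu P-X_\mu\sum_jY_j\,\partial_{\mu j}P+\sum_{\nu\ne\mu}(Z_\mu X_\nu-X_\mu Z_\nu)\,\partial'_{\mu\nu}P\Big]=\sum_jY_jP.$$
The coefficient of $Y_iX_\mu X_\nu$ is (R1). The coefficient of $Z_\alpha X_\beta X_i$ is (R2). Identity (8) becomes
$$\sum_{\mu\ne i}a_{\mu i}\,\partial'_{i\mu}P+\sum_js_{ij}\,\partial_{ij}P=0. \tag{10}$$

Suppose $P\ne0$, and let $P_0$ be its nonzero part of lowest degree in the $c$ variables. Relations (R1) and (R2) are homogeneous in this degree, so $P_0$ satisfies them. The first operator in (10) lowers the degree by one and the second preserves it. So $P_0$ also satisfies (R3). This contradicts Lemma 6. Hence $\Phi=0$. ∎

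### Proof of Theorem 1

Work in $\Lambda_0$. Consider the ring of formal power series on the space of $w$-jets of $u$ at the origin. Let $\mathfrak m$ be its maximal ideal. Let $\mathfrak i$ be the ideal generated by the components of $\partial^\beta\mathcal E(0)$ with $|\beta|\le w-2$. The linear parts of these generators define the space $K$ of polynomial linear solutions of degree at most $w$.

Fix a component of $T$. It lies in $\mathfrak m$. Suppose that it is congruent modulo $\mathfrak i$ to an element of $\mathfrak m^N$, where $1\le N\le w$. Let $B$ be the symmetric $N$-linear form associated with the degree $N$ part of that element. If $u$ is a solution whose jet is $\sum_{i=1}^Nt_iz_i$ plus higher terms in the $t_i$, then the chosen component of $T(u)(0)$ is a fixed nonzero multiple of
$$t_{[N]}B(z_1,\dots,z_N).$$

Take the multi-wave solution of $M\le N$ admissible waves. Apply to it successively the transformations $u\mapsto u+t_j\delta_{\xi_j}u$, for $j=M+1,\dots,N$, with arbitrary polynomial $\xi_j$. The result is a solution, and $T$ vanishes on it by Proposition 7 and covariance. By Lemma 5 and the density of admissible tuples, $B$ vanishes on $K^N$.

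The degree $N$ part therefore lies in the ideal generated by the linear parts of the generators of $\mathfrak i$. So $T\in\mathfrak i+\mathfrak m^{N+1}$. By induction, $T\in\mathfrak i+\mathfrak m^{w+1}$.

Now set $h(0)=d(0)=0$. The generators of $\mathfrak i$ become polynomials homogeneous in weight, and every monomial in $\mathfrak m^{w+1}$ has weight greater than $w$. Taking the part of weight $w$ expresses $T$ as a polynomial combination of (3) and its derivatives, at all jets with $g(0)=\delta$ and $b(0)=0$.

Take real parts and average over $O(n)$, so that the coefficients are contractions with $\delta$. Equivariance under linear coordinate changes lets us replace $\delta$ by $g$. Equivariance under constant shifts of $b$ then gives $T\in\mathcal I$ at all jets.

Finally, let $T$ be covariant in every dimension. The product of any solution with a flat space is a solution, and the components of $T$ along the original factor are unchanged. Taking the flat factor large enough proves the second assertion. ∎

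### Proof of Corollary 2

Write the Euler–Lagrange derivative of $e^{-2d}\mathsf L$ with respect to $d$ as $\mathsf E=-2e^{-2d}T$. Then $T$ is a scalar formula of weight $w$. Since $\mathsf L$ contains no undifferentiated $d$, we have $e^{-2d}(\mathsf L-T)=\partial_i(e^{-2d}J^i)$ with $J^i\in\mathcal A$.

Vary the invariance identity by $d\mapsto d+tf$, with $f$ compactly supported. Symmetry of the second variation gives
$$\int\big(f\,\delta_\xi\mathsf E+\mathsf E\,\partial_\xi f\big)=0.$$
Thus $\delta_\xi\mathsf E=\partial_M(\xi^M\mathsf E)$, which is also the transformation law of $e^{-2d}$. So $T$ is covariant, and $T\in\mathcal I$ by Theorem 1. ∎

## 5. Proof of Theorem 3

Fix $n\ge4$. The inverse metric $g^{-1}$ is a block of $\mathcal H$, but $g$ is not. As functions of $\mathcal H$, curvature invariants therefore generally have poles along the zero set of
$$D=\det(g^{-1}).$$
We first construct an invariant without such a pole. We then show that a power of it is a formula.

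### 5.1 A Wronskian without poles

For even $j\geq2$, define a scalar $C_j$ from $j$ copies of $\nabla^{j-1}\mathrm{Rm}$ as follows. For every two copies, contract one derivative index of the first with one derivative index of the second. Contract the four curvature indices of copy $2a-1$ with those of copy $2a$. Put $B_a=C_{2a}$ for $1\le a\le2n$.

Let $\mathcal B$ be the ring of polynomials in the $g^{ij}$ and their derivatives. Choose an integer $c\geq 1$ with $B_a\in D^{-c}\mathcal B$ for all $a$. For an integer $\ell\ge2$, put
$$\kappa=\ell^2-1,\qquad \rho=\binom{n+\kappa}{n},\qquad \sigma=\sum_{\beta\in\mathbb N^n,\ |\beta|\le\kappa}\beta_1=\frac{\rho\kappa}{n+1}.$$
For a multi-index $\alpha$ with $|\alpha|\le\kappa$, write $\alpha_a=\alpha_a'+\ell\alpha_a''$ with $0\le\alpha_a',\alpha_a''<\ell$. Define
$$M_\alpha=\prod_{a=1}^nB_a^{\alpha_a'}B_{n+a}^{\alpha_a''},\qquad W=\det\big(\partial^\beta M_\alpha\big)_{|\alpha|,|\beta|\le\kappa},\qquad f=D^\sigma W^2.$$

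A coordinate change acts on $\kappa$-jets by a block triangular matrix whose diagonal blocks are the symmetric powers of the Jacobian matrix. So it multiplies $W$ by the $\sigma$-th power of the Jacobian determinant. The factor $D^\sigma$ cancels this in $f$. Thus $f$ is a nonnegative scalar invariant of $g$, homogeneous in weight.

Multiplying all the $M_\alpha$ by a function $\psi$ multiplies $W$ by $\psi^\rho$, again by triangularity. Since $D^{2nc\ell}M_\alpha\in\mathcal B$, we get
$$f\in D^{\,\rho\left(\frac{\ell^2-1}{n+1}-4nc\ell\right)}\mathcal B.$$
Fix $\ell$ so large that the exponent is positive. Then
$$f\in D\,\mathcal B. \tag{11}$$

### 5.2 Nonvanishing on a Ricci-flat metric

For a family $g_t=\delta+t\gamma+O(t^2)$ we have $C_j=t^jC_j^0(\gamma)+O(t^{j+1})$. Let $W^0(\gamma)$ be the Wronskian formed from the $C^0_j$. It is the coefficient of the lowest possible power of $t$ in $W(g_t)$.

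*A linearized solution with $W^0\neq0$.* Let $\mathcal O$ be the $SO(n,\mathbb C)$-orbit of $(p,\varepsilon)=(e_1+\mathrm ie_2,\ e_3+\mathrm ie_4)$. It is irreducible, contains the complex conjugate pair, and projects onto all nonzero null vectors $p$. For $(p_i,\varepsilon_i)\in\mathcal O$ and $\tau\in\mathbb C$, the tensor
$$\gamma=\sum_{i=1}^{4n}\tau^i\,\varepsilon_i\otimes\varepsilon_i\,e^{p_i\cdot x}$$
solves the linearized Ricci-flat equation. Put $\omega_i=p_i\wedge\varepsilon_i$. The linearized curvature of the $i$-th term is proportional to $\omega_i\otimes\omega_i$. Since $p_i^2=0$, repeated waves contribute nothing to $C_j^0$, and
$$C_j^0(\gamma)=\sum_{|I|=j}A_I\,\tau^{\sum_{i\in I}i}\,e^{p_I\cdot x}.$$
Up to a nonzero constant,
$$A_I=\prod_{\{a,b\}\subset I}(p_a\cdot p_b)\ \sum_{\pi}\ \prod_{\{a,b\}\in\pi}(\omega_a\cdot\omega_b)^2,$$
where $\pi$ runs over the perfect matchings of $I$.

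No factor of $A_I$ vanishes identically on $\mathcal O^{4n}$. For the sum over matchings, take half the waves in $I$ equal to $(p,\varepsilon)$ and the other half equal to its conjugate. Hence $A_I\ne0$ generically.

Let $\tau\to0$ and divide each $C_j^0$ by $A_{[j]}\tau^{j(j+1)/2}$. The quotient tends to $e^{p_{[j]}\cdot x}$. So it suffices to show that the Wronskian formed from these exponentials is generically nonzero at the origin.

Every nonzero real vector is a sum of two nonzero complex null vectors. We can therefore arrange
$$p_{[2a]}=e_a,\qquad p_{[2n+2a]}=\ell e_a\qquad(1\le a\le n).$$
The $M_\alpha$ then become $e^{\alpha\cdot x}$. These are the monomials of degree at most $\kappa$ in the local coordinates $e^{x_a}$, so their $\kappa$-jets are independent. By irreducibility of $\mathcal O^{4n}$, all the required nonvanishing conditions hold simultaneously for generic waves.

Thus $W^0(\gamma)(0)\ne0$ for some $\gamma$. Since $W^0$ is polynomial, we may replace $\gamma$ by a suitable real combination of its real and imaginary parts.

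*Extension to exact solutions.* By an analytic linearized coordinate change, which does not affect $W^0$, assume $\gamma_{ni}=0$ for all $i$. Let $\gamma'$ and $K'$ be the linearized first and second fundamental forms of $\{x^n=0\}$. They satisfy the linearized Gauss–Codazzi constraints. Seek exact data of the form
$$e^\psi(\delta+t\gamma'),\qquad tK'+\mathcal CY,\qquad (\mathcal CY)_{ij}=\partial_iY_j+\partial_jY_i-\tfrac{2}{n-1}\delta_{ij}\operatorname{div}Y.$$

The constraints form a determined second-order analytic system for $(\psi,Y)$. At $t=0$ and $(\psi,Y)=0$, its linearization is $(-(n-2)\Delta\psi,\ \operatorname{div}\mathcal CY)$, which is elliptic. The Cauchy–Kovalevskaya theorem, with zero Cauchy data on a hyperplane, gives a local solution analytic in $t$. By uniqueness and the linearized constraints, $(\psi,Y)=O(t^2)$.

Analytic data satisfying the constraints determine a unique local analytic Ricci-flat metric in Gaussian coordinates [K]. This is again an application of Cauchy–Kovalevskaya, so the metric depends analytically on $t$. Uniqueness for the linearized evolution gives $g_t=\delta+t\gamma+O(t^2)$.

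Hence $f(g_t)(0)\ne0$ for small $t\ne0$. By analyticity, $f(g_t)$ is nonzero on a dense open subset of a small ball.

### 5.3 Removing the polarization: proof of (a) and (b)

Let $T$ be a polarized formula. Fix a jet order at least as large as the orders of $f$ and $T$. Let $\mathbb V$ be the complex vector space whose coordinates are the components of $\mathcal H$ and the derivatives of $\mathcal H$ and $d$ up to that order, with no relations imposed. It is a representation of $O=O(2n,\mathbb C)$. Define
$$\mathcal Y=\{(\Lambda,z):\Lambda\text{ a complex polarization},\ z\text{ the jet of a }\Lambda\text{-constrained complex field}\}.$$
This is a homogeneous bundle over the projective variety of polarizations. Its projection $\pi:\mathcal Y\to\mathbb V$ is proper. Let $\mathcal X=\pi(\mathcal Y)$, a closed reduced subvariety of $\mathbb V$.

By (11), $f$ is regular on the whole fibre over $\Lambda_0$. It is invariant under the stabilizer of $\Lambda_0$. So it defines an $O$-invariant regular function on $\mathcal Y$.

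For $z\in\mathcal X$, let $N(z)\subset E_{\mathbb C}$ be the space of vectors whose contraction with every derivative index of $z$ vanishes. Every polarization lying over $z$ is contained in $N(z)$. On the open set
$$\mathcal U=\{z\in\mathcal X:\dim N(z)=n\},$$
the morphism $z\mapsto(N(z),z)$ is inverse to $\pi$.

The function $f$ vanishes outside $\pi^{-1}(\mathcal U)$. Indeed, a jet there is the jet of a field that is constant along an additional direction. If $D\ne0$, all the $M_\alpha$ are constant along that direction, so $W=0$. If $D=0$, then $f=0$ by (11).

Let $R\subset R'$ be the rings of regular functions on $\mathcal X$ and $\mathcal Y$. Let $\mathfrak a\subset R$ be the ideal of $\mathcal X\setminus\mathcal U$. Since $\pi$ is proper, $R'$ is a finite $R$-module. The module $R'/R$ is supported outside $\mathcal U$, so $\mathfrak a^{m_1}R'\subset R$ for some $m_1\geq 1$.

The map $\mathcal Y\to\operatorname{Spec}R'$ is proper and dominant, hence surjective. Therefore $f$ vanishes on the zero set of $\mathfrak aR'$, and the Nullstellensatz gives $f^{m_2}\in\mathfrak aR'$ for some $m_2\geq 1$. It follows that
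$$f^{m_1m_2}R'\subset R. \tag{12}$$

As a function of the jet of $(\mathcal H,d)$, the expression $T$ has only powers of $D$ in its denominator. By (11), its product with a power of $f$ defines a regular equivariant map $\mathcal Y\to E_{\mathbb C}^{\otimes r}$. By (12), $f^mT$ descends to a regular equivariant map on $\mathcal X$ for all large $m$.

Since $O$ is reductive, this map extends to an equivariant polynomial map on $\mathbb V$. By the first fundamental theorem, the extension is a combination of contractions. Taking real parts of the coefficients and the component of the appropriate weight gives a formula equal to $f^mT$.

Apply this first to $T=1$, and define $\Theta=f^{m_0}$ for a sufficiently large $m_0$. In every real polarization, $\Theta$ is a scalar invariant of $g$, so it is covariant. Part (a) now follows from §5.2, and the general case of the argument proves (b).

### 5.4 The connection: proof of (c)

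We use the following result of [CMMS, §2 and Theorem 1.1]. A generalized metric and a divergence operator on an exact Courant algebroid determine a canonical connection that preserves both metrics, has zero generalized torsion, and has the given divergence. It is given explicitly in terms of the Levi-Civita connection of $g$, the three-form $H$, and the difference between the given divergence and that of $g$. When the last two vanish, the pure-type components of its generalized Riemann tensor are $\pm\mathrm{Rm}(g)$.

Apply this to the standard Courant algebroid on $E/\Lambda$, with the divergence defined by $e^{-2d}$. Write the connection as $\partial_M+\Gamma_M$. The explicit expression and naturality show that $\Gamma$ and the generalized Riemann tensor are polarized formulas. Naturality also gives gauge covariance. Part (c) now follows from (b).

Zero generalized torsion means that the cyclic sum of $\Gamma_{MNK}$ vanishes. In the flat model, this is exactly the torsion condition of [V, §4].

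### 5.5 Nontriviality: proof of (d)

The Lagrangian $e^{-2d}\Theta^m$ is invariant because $\Theta$ is covariant. Let $w$ be its weight. Its leading term in $u$ is $(W^0)^{2m_0m}$, evaluated on the linearized metric, which is a constant multiple of the symmetric part of $h$. Let $N$ be the degree of this term and $B$ its associated $N$-linear form. The construction gives $w\ge12$ and $N\ge4$. We work in $\Lambda_0$.

*Step 1: $B$ is nonzero on some waves with nonzero momenta summing to zero.* Choose a real form $\mathbb R^{1,n-1}\subset\mathbb C^n$. The waves with $0\ne p\in\mathrm i\mathbb R^{1,n-1}$ and $\varepsilon,\bar\varepsilon\in\mathbb R^{1,n-1}$ are Zariski dense in $\mathcal W$. Their jets therefore span the same space as the jets of all waves.

By §5.2, $W^0$ is nonzero on this span. So it is nonzero on some real combination of the real and imaginary parts of these waves. Up to a constant factor, $W^0$ is then a nonzero real trigonometric polynomial on $\mathbb R^{1,n-1}$. Its even powers have nonzero mean. By multilinearity, the mean of the leading term is a combination of values of $B$ on waves of total momentum zero. One of these values is nonzero.

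*Step 2: we may also assume $s_I\ne0$ for $2\le|I|\le N-2$.* We show that the variety of $N$ null vectors with sum zero is irreducible. Put $v=p_1+\dots+p_{N-2}$. The variety is the hypersurface
$$v^2+2v\cdot p_{N-1}=0$$
in a product of $N-1$ null cones. Project it to the first $N-2$ cones. Over $v^2\ne0$, the fibres are irreducible quadrics of dimension $n-2$. Over $v^2=0$, $v\neq0$, they still have dimension $n-2$. Over $v=0$, a locus of codimension at least $n-1$, they have dimension $n-1$. So every component dominates the base, and there is only one.

None of the indicated $s_I$ vanishes identically on this variety, since a non-null vector and its negative are each sums of two null vectors. Where all $p_i\ne0$, the choices of $\varepsilon_i,\bar\varepsilon_i$ form a vector bundle. Hence $B\ne0$ and all these $s_I\ne0$ at a generic point.

*Step 3: a trivial Lagrangian would give $B=0$ at that point.* Suppose $e^{-2d}\Theta^m$ is trivial. We may take $J$ to have weight $w-1$ and, by averaging, to be $O(n)$-equivariant.

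Two of the momenta are not parallel, so the total momentum map is a submersion at our point. Deform the waves analytically so that
$$p_{[N]}=\tau y+O(\tau^2),\qquad y^2\ne0,\qquad y\cdot p_i\ne0\ \text{ for all } i.$$
For small $\tau\ne0$, they are admissible. Evaluate the triviality identity on their multi-wave solution. The coefficient of $t_{[N]}$ gives, up to a nonzero constant,
$$B=p_{[N]}\cdot J_{[N]}, \tag{13}$$
where $J_{[N]}$ is the coefficient of $t_{[N]}e^{k_{[N]}}$ in $e^{-2d}J$.

We show that $J_{[N]}$ stays bounded as $\tau\to0$. The $u_I$ with $|I|\le N-2$ are bounded. For $|I|=N-1$, $s_I$ has a simple zero, and $s_{[N]}$ has a double zero. By the observation after (6), the $u_I$ with $|I|=N-1$ have poles of order at most $3$, and $u_{[N]}$ has a pole of order at most $9$. These coefficients occur in only two kinds of terms.

* The linear term in $u_{[N]}$ contains $w-1\ge9$ factors of $p_{[N]}$. It is bounded.
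* A bilinear term in $u_{\{i\}}$ and $u_{[N]\setminus\{i\}}$ contains $w-1$ momenta, each equal to $p_i$ or $p_{[N]}-p_i$. There are at most five other indices. So every contraction contains at least $(w-6)/2\ge3$ scalar products of these momenta. Each such product is $O(\tau)$, so the term is bounded.

Letting $\tau\to0$ in (13) gives $B=0$, contrary to Step 2. This completes the proof of Theorem 3. ∎

## 6. Scope

**General para-Hermitian manifolds.** By [V, Proposition 3.1], the tangent bundle of a para-Hermitian manifold restricts on each leaf of $L$ to the standard Courant algebroid of that leaf. By [V, §2], a Riemannian field is a leafwise metric and two-form. Add a dilaton and evaluate a covariant formula in leafwise coordinates. Covariance makes the result a global tensor, equivariant under Vaisman's partial gauge transformations $\mathfrak T^L$. Theorems 1 and 3 then apply leaf by leaf, without any flatness assumption.

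**Limits of Theorem 3.** The weight of $\Theta$ is very large, and we have not determined $w(n)$. Moreover, $\Theta$ vanishes wherever $g$ has a nonzero Killing field. Where $\Theta\ne0$, the field itself determines the polarization. The theorem shows that the polarization can be recovered with a gauge-covariant polynomial denominator that does not vanish identically on solutions. We make no claim that these actions occur in string theory.
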